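\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}

\newcommand{\para}{\par\medskip\refstepcounter{subsection}%
  \noindent{\itshape\thesubsection}\quad}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

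\title{On the invariance of representation theoretic lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke and Olbrich that representation
theoretic lifts for vector bundles over a compact locally symmetric space are
invariant under the split torus $A$. The proof uses only the Leibniz rule for
first derivatives and an identity for the projections onto the root spaces.
The center of the enveloping algebra, invariant polynomials and
pseudodifferential operators do not enter it.
\end{abstract}

\tableofcontents

\section{Introduction}

\para
Let us first recall the problem which leads to the lifts in the title.
Normalized eigenfunctions of the Laplacian on a closed manifold define
probability measures, and quantum ergodicity is concerned with the limits of
these measures at high energy. In order to bring in dynamics, one realizes
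such a limit as the projection of an invariant measure on a larger space. For
a locally symmetric space $\GG/K$ the appropriate space is $\GG$, and the
dynamics is right translation by the factor $A$ of an Iwasawa decomposition
$G=KAN$.

\para
Lifts of this kind were obtained from representation theory by Zelditch
\cite{Ze} and Wolpert \cite{Wo} for hyperbolic surfaces, by Lindenstrauss
\cite{Li} for quotients of products of hyperbolic planes, and by Silberman and
Venkatesh \cite{SV} for general semisimple $G$. Bunke and Olbrich \cite{BO}
passed from functions to sections of a bundle $\GG\times_K V_\gamma$. They
start from principal series representations embedded in $L^2(\GG)$, not
necessarily spherical, whose parameters $\lambda_n$ go to infinity in a
regular direction. The resulting representation theoretic lift is a state on
$C(\GG)\otimes\End(V_\gamma)$. Their main theorem says that \emph{every such
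lift is $A$-invariant}. We reprove it in the same generality as
Theorem~\ref{main}.

\para
The proofs in \cite[Sec.~4]{SV} and \cite[Sec.~4]{BO} turn each element of the
center of the enveloping algebra into a differential equation for the
functionals which approximate the lift. The leading term in $\lambda_n$ is
found by means of the Harish-Chandra isomorphism and a series of degree
estimates. In the bundle case one also has to keep track of the weights of
$\gamma$ and of the inducing representation. One concludes with the fact that
the gradients of the invariant polynomials at a regular point span $\fa$.

For functions there is a second approach, see \cite{AS} and \cite{HHS}. It
combines invariant differential operators and the same fact about gradients
with a semiclassical pseudodifferential calculus. We also mention that
Silberman \cite{Si} has extended \cite{SV} to singular directions, and that
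Nelson and Venkatesh \cite[\S 26]{NV} construct limit states for more general
representations from an operator calculus. These extensions are not considered
here.

\para
Our argument runs as follows. Compress multiplication by a test function $f$
to the $n$-th representation. This gives an operator $Q_n(f)$ on sections over
$K/M$, where $M=Z_K(A)$. For $X\in\fg$ the Leibniz rule takes the form
\[
 Q_n(Xf)-[\pi_0(X),Q_n(f)]=i\,[Q_n(f),p_{X,\lambda_n}] ,
\]
where $\pi_0$ is the principal series representation with parameter $0$ and
$p_{X,\lambda}$ is a function on $K/M$ which is linear in $\lambda$. We use
this equation twice. First we divide by $\|\lambda_n\|$. This shows that the
limit of $Q_n(f)$ acts pointwise, and the lift is read off from its value at
the base point. Then we form a linear combination of the same equations, with
functions on $K/M$ as coefficients, in which the right-hand sides \emph{cancel
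exactly} at the base point. The limit of the left-hand sides is the derivative
of the lift along a prescribed element of $\fa$.

\para
The first step is carried out in Section~\ref{lifts}. It is the
Stone--Weierstrass argument of \cite[Sec.~3]{SV} and \cite[Sec.~3]{BO}, written
in terms of operators. The $\delta$-sequences, and the use of the fact that
$AN$ fixes the base point, also come from these papers. The new part is the
second step, in Section~\ref{invariance}, and specifically the choice of
coefficients in Proposition~\ref{field}. The reason for the cancellation is
familiar from the Hellmann--Feynman formula: the difference of two matrices
vanishes when paired with a left eigenvector of one and a right eigenvector of
the other for the same eigenvalue.

The proof of Theorem~\ref{main}, including the construction of the lifts, is
contained in \ref{setup}--\ref{local} and \ref{statement}--\ref{fieldproof}.
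No result of the papers above is assumed. For completeness we also derive the
other properties of the lifts found in \cite{BO}: the lifting property and the
compatibility with Hecke operators in \ref{further}, the $M$-invariance in
\ref{Minv}, and the comparison with microlocal lifts in Section~\ref{micro}.

\section{Construction of the lifts}\label{lifts}

\para\label{setup}
Let $G$ be a semisimple Lie group. As usual we assume that it has finitely many
components and that its identity component has finite center. Let $\Gamma$ be a
torsion free cocompact lattice. Fix a maximal compact subgroup $K$, with Haar
measure of mass one, and an Iwasawa decomposition $G=KAN$, $g=k(g)a(g)n(g)$.
Put $M=Z_K(A)$. We write $\fg=\fk\oplus\fp$ for the Cartan decomposition, $B$
for the Killing form, and $\rho$ for half the sum of the roots of $\fa$ in
$\fn$, counted with multiplicity.

For $\lambda\in\fa^*$ let $H_\lambda\in\fa$ be its dual with respect to $B$,
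and extend $\lambda$ to $\fg$ by $\lambda(X)=B(X,H_\lambda)$. This extension
vanishes on $\fk\oplus\fn$. We call $\lambda$ regular if its stabilizer in
$N_K(A)/M$ is trivial. In this case the stabilizer of $H_\lambda$ in $K$ is
$M$, because it normalizes the centralizer of $H_\lambda$ in $\fp$, which is
$\fa$.

\para
Let $(\kappa,V_\kappa)$ be an irreducible unitary representation of $M$, and let
$(\gamma,V_\gamma)$ be a finite-dimensional unitary representation of $K$. Put
\[
 V=V_\kappa\otimes V_\gamma ,\qquad
 \cH=L^2(K\times_MV_\kappa)\otimes V_\gamma .
\]
Thus $\cH$ consists of the square integrable $\phi:K\to V$ with
$\phi(km)=\kappa(m)^{-1}\phi(k)$. Inner products are linear in the second
argument. The unitary principal series representation with parameter
$\lambda\in\fa^*$ acts on $L^2(K\times_MV_\kappa)$, and hence on $\cH$, by
\[
 (\pi_\lambda(g)\phi)(k)=a(g^{-1}k)^{i\lambda-\rho}\,\phi(k(g^{-1}k)) .
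\]
Its restriction to $K$ does not depend on $\lambda$ and has finite-dimensional
isotypic components $\cH(\mu)$, $\mu\in\hat K$. The space $\cH_K$ of $K$-finite
vectors consists of smooth sections. It is stable under $\pi_\lambda(\fg)$ and
under multiplication by $K$-finite functions on $K/M$. It is uniformly dense in
the continuous sections, so the evaluation $\phi\mapsto\phi(1)$ maps it onto
$V$.

Since $\exp(-tX)k=k\exp(-t\Ad(k)^{-1}X)$, differentiation gives
\begin{equation}\label{split}
 \pi_\lambda(X)=\pi_0(X)-i\,p_{X,\lambda} ,\qquad
 p_{X,\lambda}(k):=B(X,\Ad(k)H_\lambda) ,\qquad X\in\fg .
\end{equation}
Since $k(g)=1$ for $g\in AN$, we also have
\begin{equation}\label{base}
 (\pi_0(X)\phi)(1)=\rho(X)\,\phi(1) ,\qquad
 X\in\fa\oplus\fn,\ \phi\in\cH_K .
\end{equation}

\para
We now recall the definitions of \cite{BO}. The group $G$ acts on the
$C^*$-algebra $A_\gamma=C(\GG)\otimes\End(V_\gamma)$ by right translations
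$R(g)$. The derived action is written $f\mapsto Xf$. Let $A_{\gamma,K}$ be the
subalgebra of $K$-finite elements, and let $A^\infty_{\gamma,K}$ consist of the
smooth ones among them. Both are dense.

Fix a regular $l\in\fa^*$ with $\|l\|=1$. Let
$\xi_n:L^2(K\times_MV_\kappa)\to L^2(\GG)$ be isometries which intertwine
$\pi_{\lambda_n}$ with right translation, where
\[
 \|\lambda_n\|\to\infty ,\qquad \lambda_n/\|\lambda_n\|\to l .
\]
We also write $\xi_n$ for the induced map $\cH\to L^2(\GG)\otimes V_\gamma$.
The sequence is called \emph{$l$-conveniently arranged} if the $\lambda_n$ are
regular and the limits
\[
 \sigma_{\phi,\psi}(f)=\lim_n\,\la\xi_n\phi,f\,\xi_n\psi\ra ,\qquad
 \phi,\psi\in\cH_K,\ f\in A_\gamma ,
\]
exist. By separability this can always be achieved by passing to a
subsequence. We assume it from now on.

Let $T\in V$ be a unit vector fixed by $(\kappa\otimes\gamma)(M)$. Define
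$\psi_T\in\cH_K$ by $\psi_T(k)=\gamma(k)T$. Define $\delta_{T,\mu}\in\cH(\mu)$
by $\la\delta_{T,\mu},\phi\ra=\la T,\phi(1)\ra$ for all $\phi\in\cH(\mu)$.

\begin{defn}\label{def}
The representation theoretic lift associated with $(\xi_n)$ and $T$ is the
functional
\[
 \sigma_T(f)=\sum_{\mu\in\hat K}\sigma_{\psi_T,\delta_{T,\mu}}(f) ,\qquad
 f\in A_{\gamma,K} .
\]
\end{defn}

We shall see in Corollary~\ref{state} that the sum is finite and that
$\sigma_T$ extends to a state on $A_\gamma$.

\para
For $f\in A_\gamma$ consider the operator $Q_n(f)=\xi_n^*\,f\,\xi_n$ on $\cH$.
The map $Q_n$ is linear, unital, positive and contractive, and
\begin{equation}\label{equiv}
 \pi_{\lambda_n}(g)\,Q_n(f)=Q_n(R(g)f)\,\pi_{\lambda_n}(g) .
\end{equation}
By our assumption $Q_n(f)$ converges weakly to an operator $Q(f)$, and
$\sigma_{\phi,\psi}(f)=\la\phi,Q(f)\psi\ra$. The map $Q$ is again linear,
unital, positive and contractive. In particular $Q(f^*)=Q(f)^*$.

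\begin{lem}\label{finite}
Let $f\in A_{\gamma,K}$ and $\phi\in\cH_K$. Then $Q_n(f)\phi$ and $Q(f)\phi$
belong to $\cH_K$, and $Q_n(f)\phi\to Q(f)\phi$ uniformly on $K$.
\end{lem}

\begin{proof}
Let $W$ and $W'$ be the finite-dimensional $K$-modules generated by $f$ and
$\phi$. By \eqref{equiv}, $Q_n(f)\phi$ lies in the sum of those $\cH(\mu)$ for
which $\mu$ occurs in $W\otimes W'$. This space is finite-dimensional and
independent of $n$, so weak convergence in it is uniform convergence.
\end{proof}

For $f\in A^\infty_{\gamma,K}$ we may therefore differentiate \eqref{equiv} on
$\cH_K$. Inserting \eqref{split} we obtain, on $\cH_K$,
\begin{equation}\label{leibniz}
 Q_n(Xf)-[\pi_0(X),Q_n(f)]=i\,[Q_n(f),p_{X,\lambda_n}] ,\qquad X\in\fg .
\end{equation}

\begin{lem}\label{commute}
For all $f\in A_\gamma$ the operator $Q(f)$ commutes with multiplication by
$C(K/M)$.
\end{lem}

\begin{proof}
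By density we may assume $f\in A^\infty_{\gamma,K}$. On each vector of $\cH_K$
the left-hand side of \eqref{leibniz} is bounded in $n$. Moreover
$p_{X,\lambda_n}/\|\lambda_n\|\to p_{X,l}$ uniformly. Dividing by
$\|\lambda_n\|$ and taking weak limits we get $[Q(f),p_{X,l}]=0$. Since $l$ is
regular, the map $kM\mapsto\Ad(k)H_l$ is injective. Hence the real functions
$p_{X,l}$, $X\in\fg$, separate the points of $K/M$, and the Stone--Weierstrass
theorem applies.
\end{proof}

\para\label{local}
Choose $h_j\in C^\infty(K/M)$ of $L^2$-norm one whose supports shrink to the
base point $1M$.

\begin{prop}\label{symbol}
There is a linear, unital, positive contraction $S:A_\gamma\to\End(V)$ such
that
\begin{equation}\label{value}
 \lim_n\,(Q_n(f)\phi)(1)=(Q(f)\phi)(1)=S(f)\,\phi(1) ,\qquad
 f\in A_{\gamma,K},\ \phi\in\cH_K .
\end{equation}
\end{prop}

\begin{proof}
The first equality follows from Lemma~\ref{finite}. By Lemma~\ref{commute} we
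have $\|h_jQ(f)\phi\|=\|Q(f)h_j\phi\|\le\|f\|\,\|h_j\phi\|$. For $j\to\infty$
this becomes
\[
 \|(Q(f)\phi)(1)\|\le\|f\|\,\|\phi(1)\| .
\]
Thus \eqref{value} defines $S(f)$, and $S$ extends to a linear contraction on
$A_\gamma$. Using Lemma~\ref{commute} again, we find
\begin{equation}\label{delta}
 \la\phi(1),S(f)\phi(1)\ra=\lim_j\,\la h_j\phi,Q(f)h_j\phi\ra ,
\end{equation}
first for $f\in A_{\gamma,K}$ and then, by density, for all $f\in A_\gamma$.
Hence $S$ is unital and positive.
\end{proof}

\begin{cor}\label{state}
We have $\sigma_T(f)=\la T,S(f)T\ra$. In particular, $\sigma_T$ extends
continuously to a state on $A_\gamma$.
\end{cor}

\begin{proof}
The terms in Definition~\ref{def} are $\la Q(f^*)\psi_T,\delta_{T,\mu}\ra$.
Since $Q(f^*)\psi_T\in\cH_K$, almost all of them vanish, and their sum is
$\la(Q(f^*)\psi_T)(1),T\ra=\la S(f^*)T,T\ra$. Finally $S(f^*)=S(f)^*$ by
positivity.
\end{proof}

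\para\label{further}
This paragraph is not needed for the $A$-invariance. Let $K$ act on $A_\gamma$
by $k\cdot f=\gamma(k)(R(k)f)\gamma(k)^{-1}$, and on $\cH$ by
$U(k)=\gamma(k)\pi_0(k)$. Then $U(k)\psi_T=\psi_T$, and \eqref{equiv} implies
$Q(k^{-1}\cdot f)\psi_T=U(k)^{-1}Q(f)\psi_T$. We evaluate at $1$ and pair with
$T$. The result is
\begin{equation}\label{rotate}
 \sigma_T(k^{-1}\cdot f)=\la\psi_T(k),(Q(f)\psi_T)(k)\ra ,\qquad
 f\in A_{\gamma,K} .
\end{equation}
Integrating against $h\in C(K/M)$, and using Lemma~\ref{commute} and density,
we get
\begin{equation}\label{average}
 \la\psi_T,Q(f)\,h\psi_T\ra=\int_K h(k)\,\sigma_T(k^{-1}\cdot f)\,dk ,\qquad
 f\in A_\gamma .
\end{equation}
For a unit vector $u\in L^2(\GG)\otimes V_\gamma$ let $\sigma_u$ be the state
$f\mapsto\la u,fu\ra$.

\begin{prop}
\leavevmode
\begin{enumerate}
\item If $k\cdot f=f$ for all $k\in K$, then
$\sigma_T(f)=\lim_n\sigma_{\xi_n\psi_T}(f)$.
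\item There are $n_j\to\infty$ and smooth unit vectors $v_j\in\xi_{n_j}(\cH)$
such that $\sigma_{v_j}\to\sigma_T$ weakly. In particular, if $\cT$ is a Hecke
operator with $\cT\circ\xi_n=\eta\,\xi_n$ for all $n$, then
$\cT v_j=\eta\,v_j$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion is \eqref{average} with $h=1$. For the second, note that
$\|h_j\psi_T\|=1$ and that $\sigma_T=\lim_j\lim_n\sigma_{\xi_n(h_j\psi_T)}$ by
\eqref{delta}. The weak topology on the states of the separable algebra
$A_\gamma$ is metrizable. So we can take $v_j=\xi_{n_j}(h_j\psi_T)$ with $n_j$
sufficiently large.
\end{proof}

\section{Invariance of the lifts}\label{invariance}

\para\label{statement}
We keep the data $\kappa$, $\gamma$, $l$ and $(\xi_n)$ of
Section~\ref{lifts}.

\begin{theorem}[Bunke--Olbrich]\label{main}
Every representation theoretic lift $\sigma_T$ satisfies
$\sigma_T(R(a)f)=\sigma_T(f)$ for all $a\in A$ and $f\in A_\gamma$.
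\end{theorem}

We shall show that $S$ itself is $A$-invariant. The only further ingredient is
the following statement about the adjoint representation.

\begin{prop}\label{field}
For every $H\in\fa$ there is a map $Y:K/M\to\fa\oplus\fn$ with $K$-finite
coordinate functions such that $Y(1)=H$ and
\[
 B\big(Y(k),\,\Ad(k)H'-H'\big)=0\qquad\text{for all } k\in K,\ H'\in\fa .
\]
\end{prop}

\para
Let us first deduce Theorem~\ref{main} from Proposition~\ref{field}. Fix
$f\in A^\infty_{\gamma,K}$. For $X\in\fa\oplus\fn$ and $\phi\in\cH_K$ we apply
\eqref{leibniz} to $\phi$ and evaluate at $1$. By \eqref{base} and
\eqref{value}, the two terms $(\pi_0(X)Q_n(f)\phi)(1)$ and
$(Q_n(f)\pi_0(X)\phi)(1)$ have the same limit $\rho(X)S(f)\phi(1)$. We are left
with
\begin{equation}\label{derivative}
 S(Xf)\,\phi(1)=i\,\lim_n\Big(Q_n(f)
 \big[(p_{X,\lambda_n}-p_{X,\lambda_n}(1))\,\phi\big]\Big)(1) .
\end{equation}
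Let $H\in\fa$, and write the map of Proposition~\ref{field} as
$Y=\sum_r y_rX_r$ in a basis $(X_r)$ of $\fa\oplus\fn$. Replace $(X,\phi)$ in
\eqref{derivative} by $(X_r,y_r\phi)$ and sum over $r$. On the left we get
$S(Hf)\phi(1)$. On the right we get zero for every $n$, because
\[
 \sum_r y_r(k)\big(p_{X_r,\lambda_n}(k)-p_{X_r,\lambda_n}(1)\big)
 =B\big(Y(k),\,\Ad(k)H_{\lambda_n}-H_{\lambda_n}\big)=0 .
\]
Hence $S(Hf)=0$.

This extends to all smooth $f\in A_\gamma$, since $S$ is bounded and smooth
functions are $C^1$-limits of smooth $K$-finite ones. It follows that
$t\mapsto S(R(\exp tH)f)$ is constant for smooth $f$, and by density for all
$f\in A_\gamma$. The theorem now follows from Corollary~\ref{state}. \qed

\para\label{fieldproof}
It remains to prove Proposition~\ref{field}. Let
$\fg=\bigoplus_\alpha\fg_\alpha$ be the decomposition into joint eigenspaces of
$\ad(\fa)$, and let $E_\alpha\in\End(\fg)$ be the corresponding projections.
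They commute with $\Ad(M)$. Therefore
$E_\alpha^k=\Ad(k)E_\alpha\Ad(k)^{-1}$ is a $K$-finite function of $kM$. The
Killing form identifies $\fa\oplus\fn$ with $\fp^*$, since $\fa\oplus\fn$ is a
complement of $\fk=\fp^\perp$. So we can define $Y(k)\in\fa\oplus\fn$ by
\[
 B(Y(k),Z)=\sum_\alpha\alpha(H)\,\Tr\big(E_\alpha\,\ad(Z)\,E_\alpha^k\big) ,
 \qquad Z\in\fp .
\]
As $\sum_\alpha\alpha(H)E_\alpha=\ad(H)$, the right-hand side for $k=1$ is
$\Tr(\ad(H)\ad(Z))=B(H,Z)$. Thus $Y(1)=H$. For $H'\in\fa$ we have
\[
 E_\alpha\,\ad(\Ad(k)H')\,E_\alpha^k
 =\alpha(H')\,E_\alpha E_\alpha^k
 =E_\alpha\,\ad(H')\,E_\alpha^k .
\]
Hence every summand vanishes for $Z=\Ad(k)H'-H'$. \qed

\para\label{Minv}
We record two more properties from \cite{BO}. Let $P_T\in\End(V_\gamma)$ be
the orthogonal projection onto the smallest subspace $V_T$ with
$T\in V_\kappa\otimes V_T$.

\begin{prop}
For $m\in M$ and $f\in A_\gamma$ we have
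$\sigma_T(m\cdot f)=\sigma_T(f)=\sigma_T(P_TfP_T)$.
\end{prop}

\begin{proof}
We may assume that $f$ is $K$-finite. The first equality holds because the
right-hand side of \eqref{rotate} depends only on $kM$. For the second, $P_T$
commutes with $\xi_n$, so that $S(P_TfP_T)=P_TS(f)P_T$, and $P_TT=T$.
\end{proof}

\section{Comparison with microlocal lifts}\label{micro}

\para
In this last section we deduce the comparison theorem of \cite[Sec.~5]{BO} from
\eqref{average}. As in that paper and in \cite[Sec.~5.4]{SV}, we test on
symbols of differential operators. Let $\gamma$ be irreducible. Put
$\cM=\GG/K$ and $V(\gamma)=\GG\times_KV_\gamma$, and let $\Delta$ be the
connection Laplacian of $V(\gamma)$. In terms of an orthonormal basis $(X_r)$
of $\fp$ we have $\Delta=\sum_r(iX_r)^2$. On sections of $V(\gamma)$ this
differs by a constant from minus the Casimir operator, which is scalar on each
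principal series representation. Thus $u_n=\xi_n\psi_T$ is a normalized
eigensection, say $\Delta u_n=\nu_nu_n$.

\para
Identify $T^*\cM$ with $\GG\times_K\fp$ by means of $B$. We normalize
principal symbols so that $iX$, $X\in\fp$, has symbol $B(X,Z)$ at $Z\in\fp$.
(The opposite sign convention replaces $l$ by $-l$ below.) A symbol on the unit
cosphere bundle is then a function $b(x,Z)\in\End(V_\gamma)$ of $x\in\GG$ and a
unit vector $Z\in\fp$ such that
\begin{equation}\label{sym}
 b(\cdot,\Ad(k)Z)=k\cdot b(\cdot,Z) ,\qquad k\in K .
\end{equation}
Let $\Op$ be a positivity preserving linear map which assigns to each smooth
$b$ a classical pseudodifferential operator of order zero with principal symbol
$b$. The positive functionals $\omega_n(b)=\la u_n,\Op(b)u_n\ra$ extend to
continuous symbols, with norm at most $\|\Op(1)\|$. Their weak limit points are
the \emph{microlocal lifts} of $(u_n)$.

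We use two standard facts. Pseudodifferential operators of order $-1$ are
compact on $L^2$. The operator $(1+\Delta)^{-d/2}$ is classical of order $-d$,
and its principal symbol is $1$ on the unit cosphere bundle \cite{Se}.

\begin{theorem}[Bunke--Olbrich]
For every continuous symbol $b$ we have
$\lim_n\omega_n(b)=\sigma_T(b(\cdot,H_l))$. In particular, the microlocal lift
is supported on the image of $\GG\times\{H_l\}$.
\end{theorem}

\begin{proof}
By a partition of unity on $\cM$ and the Weierstrass theorem, the smooth
symbols which are homogeneous polynomials in $Z$ span a dense subspace. So let
\[
 b(x,Z)=\sum_{I=(r_1,\dots,r_d)}b_I(x)\,B(X_{r_1},Z)\cdots B(X_{r_d},Z) ,
\]
with $b_I$ smooth and symmetric in $I$. Put $D_I=(iX_{r_1})\cdots(iX_{r_d})$
and $p_I=p_{X_{r_1},l}\cdots p_{X_{r_d},l}$. By \eqref{sym}, $D=\sum_Ib_ID_I$
is a differential operator on $V(\gamma)$. Its symbol of order $d$ is $b$. From
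\eqref{split} we obtain
\[
 \|\lambda_n\|^{-d}D_Iu_n-\xi_n(p_I\psi_T)\to0\quad\text{in }L^2 .
\]
The same relation in degree two, together with $\sum_rp_{X_r,l}^2=1$, shows that
$\nu_n/\|\lambda_n\|^2\to1$. In particular $u_n\to0$ weakly. Since
$\Op(b)-D(1+\Delta)^{-d/2}$ is compact, we conclude that
\begin{align*}
 \lim_n\omega_n(b)
 &=\lim_n\|\lambda_n\|^{-d}\la u_n,Du_n\ra
 =\sum_I\la\psi_T,Q(b_I)\,p_I\psi_T\ra\\
 &=\int_K\sigma_T\big(k^{-1}\cdot b(\cdot,\Ad(k)H_l)\big)\,dk
 =\sigma_T(b(\cdot,H_l)) .
\end{align*}
The last two equalities are \eqref{average} and \eqref{sym}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Anantharaman and L.~Silberman,
\emph{A Haar component for quantum limits on locally symmetric spaces},
Israel J. Math. \textbf{195} (2013); arXiv:1009.4927.

\bibitem{BO}
U.~Bunke and M.~Olbrich,
\emph{On quantum ergodicity for vector bundles},
Acta Appl. Math. \textbf{90} (2006); arXiv:math/0411558.

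\bibitem{HHS}
S.~Hansen, J.~Hilgert and M.~Schr\"oder,
\emph{Patterson--Sullivan distributions in higher rank},
Math. Z. \textbf{272} (2012); arXiv:1105.5788.

\bibitem{Li}
E.~Lindenstrauss,
\emph{On quantum unique ergodicity for
$\Gamma\backslash\mathbb{H}\times\mathbb{H}$},
Internat. Math. Res. Notices (2001), no.~17.

\bibitem{NV}
P.~D.~Nelson and A.~Venkatesh,
\emph{The orbit method and analysis of automorphic forms},
Acta Math. \textbf{226} (2021); arXiv:1805.07750.

\bibitem{Se}
R.~T.~Seeley,
\emph{Complex powers of an elliptic operator},
Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967.

\bibitem{Si}
L.~Silberman,
\emph{Quantum unique ergodicity on locally symmetric spaces: the degenerate
lift}, Canad. Math. Bull. \textbf{58} (2015); arXiv:1104.0074.

\bibitem{SV}
L.~Silberman and A.~Venkatesh,
\emph{On quantum unique ergodicity for locally symmetric spaces},
Geom. Funct. Anal. \textbf{17} (2007); arXiv:math/0407413.

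\bibitem{Wo}
S.~A.~Wolpert,
\emph{Semiclassical limits for the hyperbolic plane},
Duke Math. J. \textbf{108} (2001).

\bibitem{Ze}
S.~Zelditch,
\emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces},
Duke Math. J. \textbf{55} (1987).

\end{thebibliography}

\end{document}
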